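# Few stages suffice for optimal combinatorial group testing, but two do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic, zero-error identification of at most $k$ defectives among $n$ items. For every fixed $k\ge2$, we show that $O(\log k)$ stages attain the counting bound $(1+o(1))k\log_2 n$. A bounded number of stages was previously known to suffice only for $k\le3$. Two stages suffice for $k=3$, but for large $k$ they need at least $1/\ln 2-o(1)$ times the counting bound. These results answer questions of Vorobyev.

## 1. Introduction

An unknown set $K\subseteq[n]$ satisfies $|K|\le k$. A test asks whether a chosen pool meets $K$. A $p$-stage algorithm runs $p$ batches of tests, each chosen using the earlier outcomes. Let $T_p(n,k)$ be the least worst-case number of tests of a deterministic $p$-stage algorithm that always identifies $K$. Write $\log=\log_2$ and
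$$L=\log(n/k),\qquad C_p(k)=\limsup_{n\to\infty}\frac{T_p(n,k)}{\log n}.$$
Counting gives $T_p(n,k)\ge kL$, so $C_p(k)\ge k$.

**Previous results.** Fully adaptive algorithms attain the counting bound asymptotically [10], whereas $C_1(k)=\Omega(k^2/\log k)$ [7, 11]. Two stages need only $O(k\log(n/k)+k)$ tests [6]. The best known constants were as follows.

- $C_2(k)\le(e\ln2+o(1))k\approx1.884k$ as $k\to\infty$, by D'yachkov, Vorobyev, Polyanskii and Shchukin [2].
- $C_2(2)=2$ and $C_2(3)\le3.107$, by Vorobyev [4], following $C_4(2)=2$ in [3].
- $C_5(3)=3$, by Vorobyev [5].

Vorobyev asked for algorithms with $C_p(k)=k$ for $k>3$ [5]. He also asked for a lower bound better than $k$ for some $p>1$ [4, 5], and for an optimal two-stage algorithm for more than two defectives [4].

**New results.**

**Theorem 1.** There is an absolute constant $A$ such that:

(a) If $0<\varepsilon\le1/2$, $p\ge A\log(1/\varepsilon)$ and $L\ge L_0(\varepsilon)$, then $T_p(n,k)\le(1+\varepsilon)kL$, uniformly in $k$.

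(b) If $k\ge2$ and $p\ge A\log k$, then $T_p(n,k)=k\log n+O_k(\sqrt{\log n})$. In particular $C_p(k)=k$.

**Theorem 2.** For every $\varepsilon>0$, if $k$ and $n/k$ are sufficiently large, then $T_2(n,k)\ge(1-\varepsilon)kL/\ln2$. In particular $C_2(k)\ge(1/\ln2-o(1))k\approx1.442k$.

**Theorem 3.** $T_2(n,3)=3\log n+O(\log\log n)$.

All three theorems also hold under the promise $|K|=k$ used in [4, 5], since the lower bound uses only sets of size $k$.

Related results are known in other models. Randomized algorithms that may fail attain the counting bound in a constant number of stages [9]. Mézard and Toninelli [8] obtained the factor $1/\ln2$ for the expected cost of two stages when items are defective independently with probability $n^{-\beta}$, $\beta<1$. Their FKG argument does not cover fixed $k$, the regime of Vorobyev's question.

**Method.** We use the same ensemble as almost disjunctive list-decoding codes [1]. There one uses random constant-weight columns beyond their zero-error rate, conditions on the outcome, and asks only for a short list. In [1], atypical defective sets count as errors. Here we show that an atypical set exposes some of its members early, and the resulting saving pays for finding the rest. For Theorem 2, we show that the rate $(\ln2+o(1))/s$ achieved in [1] for almost all $s$-sets is an upper bound for codes that handle all $s$-sets.

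Notation is local to each of the following sections.

## 2. Proof of Theorem 1

Fix $0<\eta\le1/4$. Put
$$\Gamma=1+\ln(1/\eta),\qquad R=\lceil2100\Gamma\rceil,\qquad \Delta=k\sqrt L.$$
Throughout, $L$ is sufficiently large in terms of $\eta$ alone.

### 2.1 Matrices and states

For all integers $1\le r\le R$, $\eta k\le\ell\le k$ and $3\le m\le2kL$, draw an independent $m\times n$ binary matrix $M_{r,\ell,m}$. Its columns are independent and uniform of weight $w=\lfloor(m+1)q\rfloor$, where $q=1-2^{-1/\ell}$. We say its rows have *rate* $\lambda=1/\ell$. Note that
$$\frac m{2\ell}-1\le w\le\frac m\ell.\tag{1}$$

The *Bernoulli model* instead has independent entries, equal to 1 with probability $q$. The weight $w$ is a mode of $\mathrm{Bin}(m,q)$. By Markov's inequality it has probability at least $1/(4mq+2)\ge\eta/(10L)$. So the law of a column is at most $10L/\eta$ times its Bernoulli law.

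A *state* $\sigma$ consists of an integer $0\le\ell\le k$, at most one matrix $M_{r,\ell_r,m_r}$ for each $r$, with $\ell_r\ge\ell$, and a label *positive*, *negative* or *deleted* on each of their rows. There are at most $2^{5RkL}$ states. Let $\nu(\sigma)$ be the number of positive rows, and define
$$I(\sigma)=\sum_{i\text{ negative}}\ell\lambda_i-\sum_{i\text{ positive}}\log(1-2^{-\ell\lambda_i}),\qquad B(\sigma)=\ell L-I(\sigma).$$
Thus $2^{-I(\sigma)}$ is the probability that $\ell$ Bernoulli columns produce the recorded outcomes.

Let $\ell\ge1$, let $J$ be a set of at most $\ell$ items, and put $\varphi=|J|/\ell$. Form $\sigma/J$ by deleting all rows that meet $J$ and replacing $\ell$ by $\ell-|J|$. The *evidence* for $J$ is
$$V_\sigma(J)=I(\sigma)-I(\sigma/J),$$
except that $V_\sigma(J)=-\infty$ if $J$ meets a negative row. This is a log-likelihood ratio. Thresholding such ratios over subsets of defectives is a familiar technique in small-error group testing [12].

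**Lemma 1.** In the Bernoulli model, $\mathbb E\,2^{V_\sigma(J)}=1$. If $\ell\ge0.99k$, then also
$$\log\mathbb E\,2^{3V_\sigma(J)/2}\le\frac{\varphi I(\sigma)}2-\frac{\varphi(1-\varphi)\nu(\sigma)}{128}.$$

*Proof.* The variable $2^{V_\sigma(J)}$ is a product of independent factors $f$, one per undeleted row. For a given row put $u=2^{-\ell\lambda}$ and $P=1-u$. The row misses $J$ with probability $u^\varphi$.

For a negative row, $f=u^{-\varphi}$ if the row misses $J$, and $f=0$ otherwise. Hence $\mathbb Ef=1$ and $\mathbb Ef^{3/2}=u^{-\varphi/2}$.

For a positive row, $f=(1-u^{1-\varphi})/P$ if the row misses $J$, and $f=1/P$ otherwise. Again $\mathbb Ef=1$.

Now suppose $\ell\ge0.99k$. Then $1/2\le u\le2^{-0.99}$, so $d=2u-1$ lies in $[0,0.007]$. For a positive row, the function
$$G(\varphi)=\ln\mathbb Ef^2=\ln\frac{u^{2-\varphi}-d}{P^2}$$
has $G(0)=0$, $G(1)=\ln(1/P)$, and
$$-G''=\frac{d(\ln u)^2u^{2-\varphi}}{(u^{2-\varphi}-d)^2}\le\frac{d(\ln2)^2u}{P^4}<\frac1{32}.$$
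Therefore $G(\varphi)\le\varphi\ln(1/P)+\varphi(1-\varphi)/64$.

Under the measure $f\,d\mathbb P$, the row meets $J$ with probability $(1-u^\varphi)/P\ge\varphi$. It misses $J$ with probability $u^\varphi(1-u^{1-\varphi})/P\ge(1-\varphi)/2$. The two values of $\sqrt f$ differ by at least $1/(4\sqrt P)$. The variance of $\sqrt f$ under this measure is therefore
$$\mathbb Ef^2-(\mathbb Ef^{3/2})^2\ge\frac{\varphi(1-\varphi)}{32P}\ge\frac{\varphi(1-\varphi)}{32}\,\mathbb Ef^2.$$
Hence $(\mathbb Ef^{3/2})^2\le P^{-\varphi}e^{-\varphi(1-\varphi)/64}$. Multiply over the rows. ∎

Define the *score* by $S_\sigma(J)=V_\sigma(J)$ if $\ell<0.99k$, and otherwise by
$$S_\sigma(J)=\max\Big\{V_\sigma(J),\ \tfrac32V_\sigma(J)-\tfrac12\varphi I(\sigma)+\tfrac1{128}\varphi(1-\varphi)\nu(\sigma)\Big\}.$$

**Lemma 2 (short lists).** The matrices can be chosen so that every state $\sigma$ has a list $\Lambda(\sigma)$ of $O_\eta(\Delta)$ items with the following property. If $D\subseteq\Lambda(\sigma)$, if $J\ne\varnothing$ is disjoint from $\Lambda(\sigma)$, and if $|D|+|J|\le\ell$, then
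$$S_{\sigma/D}(J)\le|J|L+\Delta.$$

*Proof.* For any fixed state, Lemma 1 gives $\mathbb E\,2^{S(J)}\le2(10L/\eta)^{Rk}$ in the constant-weight ensemble. Also $\sum_J2^{-|J|L}\le(1+k/n)^n\le e^k$. By Markov's inequality,
$$\sum_J\mathbb P\big(S(J)>|J|L+\Delta\big)\le2(10L/\eta)^{Rk}e^k2^{-\Delta}\le2^{-\Delta/2}.\tag{2}$$

Start with $\Lambda=\varnothing$. While a violating pair $(D,J)$ exists, add $J$ to $\Lambda$. Suppose this lasts $t=\lceil20R\sqrt L\rceil$ steps. We obtain pairs $(D_a,J_a)$ that violate the inequality, with the $J_a$ disjoint and $D_a\subseteq J_1\cup\dots\cup J_{a-1}$.

Given the earlier sets and their columns, there are at most $(et)^k$ choices of $D_a$, and each determines $\sigma/D_a$. The columns of $J_a$ are independent of the earlier ones. By (2), the expected number of such sequences is at most
$$\big((et)^k2^{-\Delta/2}\big)^t\le2^{-t\Delta/3}\le2^{-6RkL}.$$
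A union bound over states gives matrices for which every list has at most $tk$ items. ∎

Fix such matrices.

### 2.2 One round

The algorithm keeps a set $F$ of confirmed defectives and a state $\sigma$ with $\ell=k-|F|$. Initially $F=\varnothing$ and there are no rows. Round $r$, of length $m$, has two stages.

1. Run the tests of $M_{r,\ell,m}$, omitting $F$ from every pool. Add the labelled rows to $\sigma$, obtaining $\sigma^+$.
2. Test the items of $\Lambda(\sigma^+)\setminus F$ individually. Add the set $D$ of defectives found to $F$, and replace the state by $\sigma^+/D$.

Between rounds, every positive row meets $K\setminus F$ and no negative row does. By Lemma 2, every nonempty $J\subseteq K\setminus F$ has $S_\sigma(J)\le|J|L+\Delta$. This also holds initially. Since $\varphi I=|J|L-\varphi B$, we get
$$V_\sigma(J)\le|J|L+\Delta,\tag{3}$$
$$V_\sigma(J)\le|J|L-\frac{\varphi B}3-\frac{\varphi(1-\varphi)\nu}{192}+\Delta\qquad\text{if }\ell\ge0.99k.\tag{4}$$

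**Stopping rule.** Stop running rounds when $\ell<\eta k$ or $B<-\Delta/\eta$.

In either case fewer than $\eta k$ defectives remain. This is clear in the first case. In the second, suppose $J=K\setminus F$ is nonempty. The state $\sigma/J$ has no positive rows, so $V_\sigma(J)\ge\varphi I=|J|L-\varphi B$. By (3), $\varphi B\ge-\Delta$, and so $\varphi<\eta$.

**Accounting.** Let $W$ be $B$ plus the number of matrix tests run so far. Initially $W=kL$.

Consider a round that starts with values $\ell,B,\nu,W$ and finds $D$. Put $\varphi=|D|/\ell$. Each new row adds exactly 1 to $I$, whatever its outcome. Hence the new value $W'$ satisfies
$$W'-W=V_{\sigma^+}(D)-|D|L.$$
Each new negative row contributes $\varphi$ to this evidence. Each new row meeting $D$ contributes 1, and by (1) there are at most $\varphi m$ such rows. The other new rows contribute at most 0. So (3) and (4) give
$$W'-W\le2\varphi m+\Delta,\tag{5}$$
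$$W'-W\le\varphi\Big(2m-\frac B3\Big)-\frac{\varphi(1-\varphi)\nu}{192}+\Delta\qquad\text{if }\ell\ge0.99k.\tag{6}$$
If $D=\varnothing$, then $W'=W$.

### 2.3 The schedule

**Phase I.** While $\ell\ge0.99k$ and $B>\eta kL$, use $m=\lfloor B/12\rfloor$.

By (6), $W'-W\le-\varphi B/6+\Delta$. Hence $B'\le B-m+\Delta\le0.95B$, and the phase lasts at most $\lceil20\Gamma\rceil$ rounds. Since $m\le B$ in every round, it uses at most $kL+R\Delta$ matrix tests.

Let $B_0,W_0$ be the values at its end. Always $W_0\le kL+R\Delta$. If $B_0>\eta kL$, then $\ell$ has dropped below $0.99k$, so the values of $\varphi$ sum to at least $0.01$. Therefore
$$W_0\le kL-B_0/600+R\Delta\qquad\text{if }B_0>\eta kL.\tag{7}$$

**Phase II.** Put $b=\max(B_0,\eta kL)$. Use $m=\lfloor b/(1800\Gamma)\rfloor$ until the stopping rule applies.

A round that takes $\ell$ to $\ell'$ has $\varphi\le\min(1,\ln(\ell/\ell'))$, and every round starts with $\ell\ge\eta k$. So the values of $\varphi$ sum to at most $\Gamma$. By (5), after $t$ rounds,
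$$B\le b-tm+2m\Gamma+t\Delta.$$
The right side is below $-\Delta/\eta$ for $t=\lceil2000\Gamma\rceil$. Thus there are at most $R$ rounds in total.

If Phase II is nonempty, its last round starts with $B\ge-\Delta/\eta$. The total number of matrix tests is then at most
$$W_0+2m\Gamma+m+O_\eta(\Delta)\le W_0+b/600+O_\eta(\Delta).\tag{8}$$
All individual tests together cost $O_\eta(\Delta)$.

**Proof of (a).** By (7) and (8), the rounds use at most $(1+\eta)kL+O_\eta(\Delta)$ tests. At most $d=\lfloor\eta k\rfloor$ defectives remain. If $d\ge1$, find them with the two-stage algorithm of [6], using $O(d\log(n/d)+d)=O(\eta kL)$ tests. Take $\eta$ to be a small absolute multiple of $\varepsilon$. There are at most $2R+2=O(\log(1/\varepsilon))$ stages. ∎

**Proof of (b).** Take $\eta=10^{-5}k^{-2}$. Then $R=O(\log k)$, and no defective remains when the rounds stop. If the algorithm stops in Phase I, or if $B_0>\eta kL$, the bounds above already give $kL+O_k(\sqrt L)$ tests. Assume neither happens, so that $b=\eta kL$.

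Suppose $K\ne\varnothing$. From the end of round 1 until the first defective is found, (1) gives $\nu\ge L/25$. So if the first discovery occurs after round 1 and has $0<|D|<k$, then
$$\frac{\varphi(1-\varphi)\nu}{192}\ge\frac L{9600k}.\tag{9}$$

*Case 1: Phase I finds a defective.* By (6), the first discovery lowers $W$ by at least $L/(9600k)-\Delta$. After round 1 this follows from (9), and in round 1 from $\varphi B/6\ge L/6$. This saving exceeds $b/600$, so (8) gives the result.

*Case 2: Phase I finds nothing.* Then $W_0=kL$ and $0<B_0\le\eta kL$. Replace Phase II by one round of length $m=\lceil B_0+2\Delta/\eta\rceil$. The total is $kL+O_k(\sqrt L)$ tests.

If this round finds $k$ defectives, we are done. Otherwise $W'\le W$: either $D=\varnothing$, or (6) and (9) give $W'-W\le2m-L/(9600k)+\Delta<0$. Hence $B'\le B_0-m<-\Delta/\eta$, and the stopping rule applies. ∎

## 3. Proof of Theorem 2

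A *member* of a random set is a value that it takes with positive probability. The main step is a covering theorem.

**Proposition 4.** For every $\varepsilon>0$ there is $s_0$ with the following property. For all $s\ge s_0$, all $N$ and every random set $X\subseteq[N]$, some union $Y$ of at most $s$ members satisfies
$$\mathbb P(X\subseteq Y)\ge\exp\big(-((\ln2)^2+\varepsilon)N/s\big).$$

In particular, list-decoding disjunctive codes of strength $s$ have rate at most $(\ln2+o(1))/s$, uniformly in the list size.

In this section entropy $\mathrm{Ent}$, binary entropy $h$, mutual information $I$ and divergence $D$ are in nats. We repeatedly use the Gibbs inequality
$$\ln\mathbb E_Pe^f\ge\mathbb E_Qf-D(Q\|P).$$

**Lemma 3.** For every random set $X$, every set $H$ and every integer $m\ge1$, some union $Y$ of at most $m$ members satisfies $\mathbb P(X\cap H\subseteq Y)\ge2^{-|H|/m}$.

*Proof.* The union of $m$ independent copies of $X\cap H$ takes some value $Y\cap H$ with probability at least $2^{-|H|}$. This probability is at most $\mathbb P(X\cap H\subseteq Y)^m$. ∎

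### 3.1 A correlation inequality

For $\kappa\ge1$, call $X$ *$\kappa$-diffuse* if
$$\mathbb E\,e^{|X\cap H|/\kappa}\le e^{\kappa|H|/s}\qquad\text{for all }H\subseteq[N].$$
By Jensen's inequality, this implies $\mathbb P(i\in X)\le\kappa^2/s$ for every $i$.

The next lemma replaces the FKG inequality. Its proof uses the pinning technique of [13, 14] and Marton's coupling [15].

**Lemma 4.** Let $U,X\subseteq[N]$ be independent and $\kappa$-diffuse, with $q_i=\mathbb P(i\in U)$ and $p_i=\mathbb P(i\in X)$. For $0\le c_i\le\kappa$ and any real function $g$,
$$\ln\mathbb E\Big[e^{g(U)}\prod_{i\in U\cap X}(1+c_i)\Big]\ge\mathbb Eg(U)+\sum_ic_ip_iq_i-o(1)\frac N{s^2}.$$
Here $o(1)$ depends only on $\kappa$ and $s$, and tends to 0 as $s\to\infty$.

*Proof.* Implied constants depend only on $\kappa$. Put $r=s^{-3/4}$ and $M=\lceil\sqrt s\rceil$. Write $U_i$ for the indicator of $i\in U$.

*Step 1: conditioning.* Let $T_1,T_2,\dots$ be independent random sets, each containing every coordinate independently with probability $r$. Put
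$$Z_a=(T_b,U\cap T_b)_{b\le a},\qquad F_a=\sum_i\mathrm{Ent}(U_i\mid Z_a).$$
The sequence $F_a$ is nonincreasing and $F_0=O(Ns^{-1}\ln s)$. Choose $0\le a<M$ with $F_a-F_{a+1}\le F_0/M$. Set $Z=Z_a$ and $T=T_{a+1}$. Then
$$I(U;Z)\le MrF_0=O(Ns^{-5/4}\ln s).$$

Given $Z$, let $t(Z)$ be the divergence of the law of $U_T$ from the product of its marginals, averaged over $T$. By the chain rule,
$$\mathbb Et(Z)\le\mathbb E_T\sum_{i\in T}I(U_i;U_{T\setminus\{i\}}\mid Z)\le r(F_a-F_{a+1})=O(Ns^{-9/4}\ln s).\tag{10}$$

Let $H_Z=\{i:\mathbb P(i\in U\mid Z)>r/\kappa\}$. Markov's inequality gives $\mathbb E|H_Z|=O(Ns^{-1/4})$. The Gibbs inequality and diffuseness give
$$\mathbb E|U\cap H_Z|/\kappa\le I(U;Z)+\kappa\,\mathbb E|H_Z|/s=O(Ns^{-5/4}\ln s).\tag{11}$$

Construct $Z'$, $t(Z')$ and $H_{Z'}$ for $X$ in the same way, independently. Replace $c_i$ by 0 on $H_Z\cup H_{Z'}$. This can only decrease the left side of the lemma. By Jensen's inequality, it suffices to bound that side conditionally on $(Z,Z')$ and then average.

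*Step 2: coupling.* Fix $(Z,Z')$, and let $p_i,q_i$ now denote the conditional marginals. Put
$$t=t(Z)+t(Z'),\qquad\pi_i=c_ip_iq_i,\qquad\pi=\sum_i\pi_i.$$
We have $c_ip_i\le r$ and $c_iq_i\le r$.

Obtain $A$ from $U$ by keeping each $i$ independently with probability $c_ip_i$. Obtain $A'$ from $X$ using the probabilities $c_iq_i$. Both sets have marginals $\pi_i$. Let $G$ have independent coordinates with these marginals. The set $A$ can be generated by thinning $U\cap T$, so data processing gives $D(A\|G)\le t$. Likewise $D(A'\|G)\le t$.

Couple $A$ and $G$ one coordinate at a time. With $a_i=\mathbb P(i\in A\mid A\cap[i-1])$, this gives
$$\mathbb E|A\triangle G|=\sum_i\mathbb E|a_i-\pi_i|\le2\sqrt{\pi t}.$$
Here we used $(x-y)^2\le2(x+y)D(\mathrm{Ber}(x)\|\mathrm{Ber}(y))$, the chain rule and Cauchy–Schwarz. So $A$ and $A'$ can be coupled with $\mathbb E|A\triangle A'|\le\delta:=4\sqrt{\pi t}$. Put $C=A\cap A'$.

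*Step 3: entropy.* Expanding the product, the conditional expectation in the lemma equals
$$\sum_{S\subseteq[N]}\Big(\prod_{i\in S}c_i\Big)\,\mathbb E\big[e^{g(U)}1_{S\subseteq U}\big]\,\mathbb P(S\subseteq X).$$
Apply the Gibbs inequality to this sum, with $S$ distributed as $C$. The last two factors only decrease if $C$ is replaced by $A$ and $A'$ respectively. Bound each of them by the Gibbs inequality, using the law of $U$ given $A$ and the law of $X$ given $A'$. The logarithm of the sum is then at least
$$\mathrm{Ent}(C)+\mathbb E\sum_{i\in C}\ln c_i+\mathbb Eg(U)-I(U;A)-I(X;A').\tag{12}$$

We use $x\ln(e/x)-x^2\le h(x)\le x\ln(e/x)$. Also, every random $S\subseteq[N]$ has $\mathrm{Ent}(S)\le3\,\mathbb E|S|\ln s+Ns^{-3}$, by the Gibbs inequality with weights $s^{-3|S|}$. Omitting indices with $\pi_i=0$, we obtain
$$\begin{aligned}
\mathrm{Ent}(C)&\ge\mathrm{Ent}(A)-\mathrm{Ent}(A\setminus C)\ge\sum_i\pi_i\ln(e/\pi_i)-r\pi-t-3\delta\ln s-Ns^{-3},\\
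\mathbb E\sum_{i\in C}\ln c_i&\ge\sum_i\pi_i\ln c_i-\delta\ln\kappa,\\
I(U;A)&\le\sum_i\big(h(\pi_i)-q_ih(c_ip_i)\big)\le\sum_i\pi_i\ln(1/q_i)+r\pi,\\
I(X;A')&\le\sum_i\pi_i\ln(1/p_i)+r\pi.
\end{aligned}$$
Since $\pi_i=c_ip_iq_i$, the logarithms cancel, and (12) is at least
$$\mathbb Eg(U)+\pi-3r\pi-t-\delta\ln(\kappa s^3)-Ns^{-3}.$$

Now average over $(Z,Z')$. By (11) and its analogue for $X$, the mean of $\pi$ differs from the original sum $\sum c_ip_iq_i=O(N/s^2)$ by $O(Ns^{-9/4}\ln s)$. By (10) and Cauchy–Schwarz, $\mathbb E\delta=O(Ns^{-17/8}\sqrt{\ln s})$. All error terms are therefore $o(1)N/s^2$. ∎

### 3.2 Proof of Proposition 4

Let $\varepsilon<1/10$, $m=\lceil\varepsilon s\rceil$ and $\gamma=1/(\varepsilon s)$. We use at most $s+2m$ members and obtain the constant $(\ln2)^2+4\varepsilon$. Rescaling $s$ and $\varepsilon$ then gives the statement. Lemma 3 will let us cover extra coordinates at a cost of $e^{-\gamma}$ each.

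*Preparation.* Greedily choose members that cover more than $N/m$ new coordinates. At most $m$ are chosen. After removing their union from $X$, we may assume that $|X|\le\gamma N$ always.

Choose $H_0$ to maximize $\ln\mathbb E e^{-\varepsilon^2|X\setminus H_0|}-\gamma|H_0|$. Comparison with $\varnothing$ shows that the maximum is at least $-\varepsilon N/s$. Let $X'$ be $X\setminus H_0$ under the law reweighted by $e^{-\varepsilon^2|X\setminus H_0|}$. Comparison with $H_0\cup H$ shows that $X'$ is $\varepsilon^{-2}$-diffuse. Moreover, for every set $Y$,
$$e^{-\gamma|H_0|}\,\mathbb P(X\subseteq Y\cup H_0)\ge e^{-\varepsilon N/s}\,\mathbb P(X'\subseteq Y).\tag{13}$$

*Adding members.* Put $p_i=\mathbb P(i\in X')\le\varepsilon^{-4}/s$ and
$$z_{i,j}=1-(1-\varepsilon^2)(1-p_i)^{s-j},\qquad0\le j\le s.$$
For some $\kappa=\kappa(\varepsilon)\ge\varepsilon^{-2}$ and all large $s$, we have $\varepsilon^2\le z_{i,j}\le e^{-1/\kappa}$. Define
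$$\Psi_j=\max_{Y,H}\Big(\ln\mathbb E\prod_{i\in X'\setminus(Y\cup H)}z_{i,j}-\gamma|H|\Big),$$
where $Y$ is a union of at most $j$ members of $X'$ and $H\subseteq[N]$. By Jensen's inequality and $\ln x\,\ln(1-x)\le(\ln2)^2$,
$$\Psi_0\ge\sum_ip_i\ln(1-e^{-sp_i})\ge-(\ln2)^2N/s.$$

Let $(Y,H)$ attain $\Psi_j$, where $j<s$. Let $U$ be $X'\setminus(Y\cup H)$ under the law reweighted by the product in $\Psi_j$. Maximality in $H$ shows that $U$ is $\kappa$-diffuse.

Put $c_i=1/z_{i,j+1}-1\le\kappa$, so that $z_{i,j}=z_{i,j+1}(1+c_ip_i)$. Adding an independent copy $X''$ of $X'$ to $Y$ gives
$$\Psi_{j+1}-\Psi_j\ge\ln\mathbb E\Big[\prod_{i\in U}(1+c_ip_i)^{-1}\prod_{i\in U\cap X''}(1+c_i)\Big]\ge-o(1)\frac N{s^2},$$
by Lemma 4 and $\ln(1+x)\le x$. Thus $\Psi_s\ge-((\ln2)^2+\varepsilon)N/s$ for large $s$.

*Finishing.* Let $(Y,H)$ attain $\Psi_s$, and note that $z_{i,s}=\varepsilon^2$. Let $H'$ contain each coordinate independently with probability $2\varepsilon^2$. Since $e^\gamma\le2$, every set $S$ satisfies
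$$\mathbb E\big[1_{S\subseteq H'}e^{-\gamma|H'|}\big]\ge\varepsilon^{2|S|}e^{-2\varepsilon N/s}.$$
Apply this with $S=X'\setminus(Y\cup H)$, average over $X'$, and use (13). For some value of $H'$, the set $H^*=H_0\cup H\cup H'$ satisfies
$$e^{-\gamma|H^*|}\,\mathbb P(X\subseteq Y\cup H^*)\ge\exp\big(-((\ln2)^2+4\varepsilon)N/s\big).$$
The set $Y$ lies in a union of at most $s$ members of $X$. Apply Lemma 3 to $H^*$ and to $X$ conditioned on $X\subseteq Y\cup H^*$. This uses $m$ more members and multiplies the probability by at least $2^{-|H^*|/m}\ge e^{-\gamma|H^*|}$. ∎

### 3.3 Deduction of Theorem 2

A matrix is *$d$-disjunct* if no column is covered by at most $d$ others. Füredi [7] proved that such a matrix with $t$ rows has at most $d+\binom ta$ columns, where $a=\lceil(t-d)/\binom{d+1}2\rceil$.

Suppose a two-stage algorithm uses at most $(1-\varepsilon)k\ln(n/k)/(\ln2)^2$ tests, where $0<\varepsilon<1$. Put $j=\lceil\varepsilon k/4\rceil$ and $s=k-j$. Apply Proposition 4, with a sufficiently small error parameter, to the first-stage column of a uniformly random item. We get a set $S$ of $s$ items whose columns cover at least
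$$n(k/n)^{1-\varepsilon/2}=k(n/k)^{\varepsilon/2}$$
columns. Let $V$ be the set of covered items outside $S$. All sets $S\cup J$ with $J\subseteq V$ and $|J|=j$ have the same first-stage outcome. So a single second-stage matrix distinguishes all $j$-subsets of $V$. Pad it to $t=\lfloor3k\ln(n/k)\rfloor$ rows.

Put $d=\lfloor(j-1)/2\rfloor$. In this matrix, $V$ cannot contain two disjoint configurations that each consist of an item and at most $d$ others covering it. Indeed, we could extend the two covering sets to $j-1$ items and then add either covered item, getting the same outcome. Thus deleting at most $d+1$ items from $V$ leaves a $d$-disjunct matrix. Since $s+2d+1\le k$, Füredi's bound gives
$$k\big((n/k)^{\varepsilon/2}-1\big)\le\binom ta.$$

If $a=1$, the right side is at most $3k\ln(n/k)$. If $a\ge2$, then $a\le4t/d^2$, so its natural logarithm is at most
$$\frac{4t}{d^2}\ln\frac{ed^2}4=O_\varepsilon\Big(\frac{\ln k}k\Big)\ln(n/k).$$
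Both cases are impossible when $k$ and $n/k$ are large. ∎

## 4. Proof of Theorem 3

The first stage and the use of heavy pairs follow Vorobyev's five-stage algorithm [5]. The new point is that all remaining work fits into one stage.

Put $N=\lceil\log n/0.34\rceil$, $Q=1-2^{-1/3}$ and $w=\lfloor QN\rfloor$. Let $h\approx0.73435$ be the binary entropy of $Q$ in bits. Write $a\lesssim b$ for $a\le N^{O(1)}b$, and let *few* mean $N^{O(1)}$.

The first stage has $N$ rows and independent uniform columns of weight $w$, viewed as subsets of $[N]$.

### 4.1 Probability estimates

Fix an outcome $y\subseteq[N]$, and let $X_1,X_2,\dots$ be independent random columns. Put
$$\alpha=\mathbb P(X_1\cup X_2\cup X_3=y),\qquad\beta(z)=\mathbb P(z\cup X_1=y),\qquad\beta^*=\max_{|z|\le2w}\beta(z).$$
We bound each count by its generating function, which has one factor per row. For all $x,u>0$,
$$\begin{aligned}
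\alpha&\lesssim2^{-3hN}x^{-3w}\big((1+x)^3-1\big)^{|y|},\\
\beta^*&\lesssim2^{-hN}u^{|y|-3w}(1+u)^{2w},\\
\mathbb E\,\beta(X_1\cup X_2)^2&\lesssim2^{-4hN}(xu)^{-2w}\big(u^2+(2x+x^2)(1+u)^2\big)^{|y|}.
\end{aligned}$$
Each choice in the table removes the dependence on $|y|$.

| Quantity | Parameters | Bound, up to $N^{O(1)}$ |
|---|---|---|
| $\alpha$ | $x=2^{1/3}-1$ | $2^{-N}$ |
| $\beta^*$ | $u=1$ | $2^{-0.32N}$ |
| $\alpha\beta^*$ | $x=0.4,\ u=1/1.744$ | $2^{-1.35N}$ |
| $\mathbb E\,\beta(X_1\cup X_2)^2$ | $x=1/5,\ u=7/18$ | $2^{-1.41N}$ |

Since $n\le2^{0.34N}$, the first three rows give
$$(1+n^3\alpha)(1+n\beta^*)\lesssim2^{0.02N}.\tag{14}$$
For large $N$, the last row and Markov's inequality give
$$\mathbb P\big(\beta(X_1\cup X_2)\ge1/n\big)\le n^{-2}.\tag{15}$$

Now let $|z|\le w$. The same method with $x=\sqrt2-1$ gives
$$\mathbb P(z\cup X_1\cup X_2=y)\lesssim2^{-2hN}(2+\sqrt2)^{2w}\le2^{-0.73N}.$$
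Also $\beta(z)\lesssim2^{w-hN}\le2^{-0.52N}$. Hence
$$\mathbb P(z\cup X_1\cup X_2=y)\le n^{-2},\qquad\beta(z)\le n^{-1}.\tag{16}$$

### 4.2 The remaining candidates

Fix at most two columns, and suppose that $j$ further columns have some property with probability $\pi$. Put $m=\lceil6n^j\pi+3N\rceil$. The probability that there are $m$ disjoint $j$-sets with the property is at most $(n^j\pi)^m/m!\le2^{-3N}$.

Call a set of at most three items *consistent* if its union is $y$. A union bound over $y$ and the fixed items gives a first-stage matrix with the following properties for every $y$.

1. There are fewer than $6n^3\alpha+3N$ disjoint consistent triples.
2. A pair with union $z$ lies in fewer than $6n\beta(z)+3N$ consistent triples.
3. By (15), fewer than $9N$ disjoint pairs have a union $z$ with $\beta(z)\ge1/n$.
4. By (16), fewer than $9N$ disjoint pairs extend any given item to a consistent triple.
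5. By (16), there are few consistent singletons, and the graph of consistent pairs has degrees and matching number below $9N$. So few consistent sets have size at most two.

Call a pair *heavy* if it lies in at least $20N$ consistent triples. By 2 and 3, there are fewer than $9N$ disjoint heavy pairs. No item lies in $9N$ heavy pairs, since choosing their third items greedily would contradict 4. Hence there are few heavy pairs.

Let $V_0$ be the union of the heavy pairs. Let $V_1$ consist of the items outside $V_0$ that extend a heavy pair to a consistent triple. By 2, $|V_1|\lesssim1+n\beta^*$.

Let $\mathcal L$ be the family of consistent sets containing no heavy pair. By 4 and 5, each item lies in few members of $\mathcal L$. By 1 and 5, it follows that $|\mathcal L|\lesssim1+n^3\alpha$.

### 4.3 The second stage

We run three blocks of tests in parallel. We use the standard fact that a 3-disjunct matrix identifies up to three defectives among $v$ objects with $O(\log v)$ tests.

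*Block 1* is a 3-disjunct matrix on $V_0$. It finds $K\cap V_0$ with $O(\log N)$ tests, and so tells us whether $K$ contains a heavy pair.

*Block 2* gives the items of $V_1$ distinct nonzero columns of length $\lceil\log(|V_1|+1)\rceil$. If $K$ contains a heavy pair, it has at most one item outside $V_0$. Any such item lies in $V_1$, so Blocks 1 and 2 identify $K$.

*Block 3* distinguishes the members of $\mathcal L$, which covers the remaining case. Omit it if $\mathcal L$ is empty. Otherwise take $m=\lceil\log|\mathcal L|\rceil$ tests, each containing every item independently with probability $Q$. Every triple then has a uniformly distributed outcome.

Partition the triples of $\mathcal L$ greedily into few matchings. Outcomes within a matching are independent. So the probability that some outcome occurs $N$ times in some matching is at most $N^{O(1)}2^m/N!<1$. We can therefore fix these tests so that each outcome is shared by few members of $\mathcal L$.

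Join two items if they both lie in $K_1\cup K_2$ for some $K_1,K_2\in\mathcal L$ with the same outcome. Each item has few neighbours, so this graph has a proper colouring with few colours. Complete Block 3 with a 3-disjunct matrix on the colour classes. These $O(\log N)$ tests reveal the set of colours of $K$. This separates any two members of $\mathcal L$ with the same outcome, because all items in their union have different colours.

By (14), the total number of tests is at most
$$N+\log\big((1+n^3\alpha)(1+n\beta^*)\big)+O(\log N)\le1.02N+O(\log N)=3\log n+O(\log\log n).$$
The counting bound gives the matching lower bound. ∎

## 5. What remains open

Our designs are proved to exist, and we make no claim about running time. We do not know whether a number of stages independent of $k$ gives $C_p(k)=k$. For two stages, $C_2(k)/k$ lies asymptotically between $1/\ln2$ and $e\ln2$. The least $k$ with $C_2(k)>k$ exists by Theorem 2 and is at least 4 by Theorem 3 and [4], but we have not determined it.

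## References

1. A. G. D'yachkov, I. V. Vorobyev, N. A. Polyanskii, V. Yu. Shchukin, *Almost disjunctive list-decoding codes*, arXiv:1407.2482.
2. The same authors, *Bounds on the rate of disjunctive codes*, Probl. Inf. Transm. 50 (2014).
3. The same authors, *On a hypergraph approach to multistage group testing problems*, arXiv:1601.06704.
4. I. Vorobyev, *A new algorithm for two-stage group testing*, arXiv:1901.06740.
5. I. Vorobyev, *Optimal multistage group testing algorithm for 3 defectives*, arXiv:2001.08005.
6. A. De Bonis, L. Gąsieniec, U. Vaccaro, *Optimal two-stage algorithms for group testing problems*, SIAM J. Comput. 34 (2005).
7. Z. Füredi, *On r-cover-free families*, J. Combin. Theory Ser. A 73 (1996).
8. M. Mézard, C. Toninelli, *Group testing with random pools: optimal two-stage algorithms*, arXiv:0706.3104.
9. P. Damaschke, A. Sheikh Muhammad, *Randomized group testing both query-optimal and minimal adaptive*, SOFSEM 2012.
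10. F. K. Hwang, *A method for detecting all defective members in a population by group testing*, J. Amer. Statist. Assoc. 67 (1972).
11. A. G. D'yachkov, V. V. Rykov, *Bounds on the length of disjunctive codes*, Probl. Inf. Transm. 18 (1982).
12. J. Scarlett, V. Cevher, *Phase transitions in group testing*, SODA 2016.
13. A. Montanari, *Estimating random variables from random sparse observations*, Eur. Trans. Telecommun. 19 (2008).
14. P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
15. K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inf. Theory 32 (1986).
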